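\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\def\eq{\begin{equation}}
\def\endeq{\end{equation}}
\def\bbm{\begin{bmatrix}}
\def\ebm{\end{bmatrix}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Id}{\mathbb{I}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\W}{\mathcal{W}_n}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\Fo}{\mathbf{F}^{\rm out}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bPsi}{\boldsymbol{\Psi}}
\newcommand{\sz}{\mathsf{s}}
\DeclareMathOperator{\sech}{sech}
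\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}

\title{Winding numbers beyond the $k$-tacnode regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the asymptotic law of the total winding number of $n$ nonintersecting Brownian bridges on the unit circle for every return time and every drift. Near the critical return time, Buckingham and Liechty obtained this law for drifts of order $(\log n)/n$, which produce a fixed winding number $k$. We remove the restriction on $k$. For large $k\le n/2$ the law is a discrete Gaussian with explicit center and width, up to an error $\bigO(1/k)$ that is uniform through the critical point. This proves the conjectured phase diagram for the expected winding number. We also give one formula for the ratio of consecutive winding probabilities that holds for all $k$ and all return times. The proofs analyze discrete orthogonal polynomials with a complex weight on a degenerating elliptic curve.
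\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Nonintersecting Brownian bridges on a circle have an observable that bridges on a line lack, their total winding number. Liechty and Wang \cite{LW} studied $n$ bridges with a common starting and ending point and return time $T$. As $n\to\infty$, the winding number tends to zero if $T\le\pi^2$ and has a discrete Gaussian limit if $T>\pi^2$. The change is the Douglas--Kazakov transition \cite{DK} of Yang--Mills theory on the sphere, and the tacnode process appears at $T=\pi^2$.

Buckingham and Liechty added a drift $\mu$. For $T<\pi^2$ they showed in \cite{BL1} that there is asymptotically no winding when $|\mu|$ is smaller than
\eq\label{muc}
\mu_c(T):=\frac{\pi}{T}\tanh\lambda_c-\frac{\lambda_c}{\pi},\qquad\text{where } T=\pi^2\sech^2\lambda_c,\quad\lambda_c>0.
\endeq
They also found the winding probabilities when $\mu-\mu_c=\bigO((\log n)/n)$. We put $\mu_c(T):=0$ for $T\ge\pi^2$. In \cite{BL2} they treated $T=\pi^2+\bigO(n^{-2/3})$ and $\mu=\bigO((\log n)/n)$, where a fixed number $k$ of particles wind and the $k$-tacnode process appears.

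In all these results the winding number stays bounded. It is conjectured in \cite[\S1.2]{BL1} that its expectation increases from $0$ to $n$ as $\mu$ crosses the interval $(\mu_c,2\pi/T-\mu_c)$, and that the pattern repeats periodically. The same interval occurs in Yang--Mills theory with a $\theta$ angle. There Jafferis and Marsano \cite{JM} located its endpoints by a one-instanton calculation and left its interior open. In this paper we determine the law of the winding number for all $T$ and $\mu$.

More precisely, take $n$ Brownian motions on the unit circle with diffusion parameter $n^{-1/2}$ and drift $\mu\in\R$. Condition them to start at $1$, to return to $1$ at time $T$, and not to meet in between. Let $\Prob_\mu$ be their law and $\W$ their total winding number. Set
\[
V(z):=\frac T2z^2-iT\mu z,\qquad \Lambda_\tau:=\frac{\Z+\tau}{n},\qquad
\cH_n(\tau):=\det\Big(\frac1n\sum_{\nu\in\Lambda_\tau}\nu^{j+l}e^{-nV(\nu)}\Big)_{j,l=0}^{n-1}.
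\]
Let $\epsilon(n)$ be $0$ for odd $n$ and $\frac12$ for even $n$. By \cite[Equation (1.16)]{BL1},
\eq\label{genfun}
\Ex_\mu\big[\xi^{\W}\big]=\frac{\cH_n(\tau)}{\cH_n(\epsilon(n))},\qquad \xi:=e^{2\pi i(\tau-\epsilon(n))}.
\endeq
Since $\cH_n$ is entire and periodic, this holds for complex $\tau$. Completing the square in $V$ gives
\eq\label{tilt}
\Prob_\mu(\W=\omega)\propto e^{2\pi n\mu\omega}\,\Prob_0(\W=\omega).
\endeq
It also follows from \eqref{genfun} that $\mu\mapsto-\mu$ changes $\W$ to $-\W$ in law, and that $\mu\mapsto\mu+2\pi/T$ changes it to $\W+n$.

\subsection{Results on winding numbers}
We first recall the result that we extend. Let $u_{\rm HM}$ be the Hastings--McLeod solution of $u''=su+2u^3$, and define
\[
U_0:=\frac12u_{\rm HM},\qquad U_{k+1}:=\frac{(U_k')^2}{4U_k}-\frac{U_k''+sU_k}{8}.
\]
In the notation of \cite{BL2}, $U_k=\frac i2\mathcal U_k$. The results there show that $U_k$ is continuous and positive on $\R$, and that
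\eq\label{Uinfty}
U_k(s)\sim\frac{k!}{4\sqrt\pi\,8^k}\,s^{-(2k+1)/4}e^{-\frac23s^{3/2}},\qquad s\to+\infty.
\endeq
Throughout the paper,
\eq\label{def-s}
s:=(2n)^{2/3}\Big(1-\frac T{\pi^2}\Big),\qquad F_k:=\frac{U_k(s)\,e^{2\pi n\mu}}{(2n)^{(2k+1)/3}},\qquad \mu_k^*:=\frac{k\log n}{3\pi n}.
\endeq
When $s$ is bounded, it differs from the parameter $s$ of \cite{BL2} by $\bigO(n^{-2/3})$.

\begin{prop}[Fixed winding numbers, from {\cite[Theorem 1.2]{BL2}}]\label{prop-BL}
Fix $k\ge0$. Suppose that $s$ is bounded and $\mu_k^*\le\mu\le\mu^*_{k+1/2}$. Then, as $n\to\infty$,
\[
\Prob_\mu(\W=k)=\frac1{1+F_k}+o(1),\qquad \Prob_\mu(\W=k+1)=\frac{F_k}{1+F_k}+o(1).
\]
\end{prop}

Our results use two parameters $\lambda\in\R$ and $L>0$. Sums over $\Z$ are taken symmetrically. Put
\eq\label{param}
\begin{gathered}
T=\pi^2\sum_{j\in\Z}\sech^2(\lambda-jL),\qquad
w=\frac{\pi^2}{T}\sum_{j\in\Z}j\sech^2(\lambda-jL),\\
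\mu=\frac\pi T\sum_{j\in\Z}\tanh(\lambda-jL)+\frac{Lw-\lambda}{\pi}.
\end{gathered}
\endeq
Lemma \ref{lem-param} shows that every pair $(T,w)$ with $T>\pi^2$ or $w\notin\Z$ comes from exactly one pair $(\lambda,L)$. The resulting function $\mu=\mu_T(w)$ is analytic and strictly increasing. For $T\le\pi^2$ its range omits the intervals $|\mu-2\pi j/T|\le\mu_c(T)$, $j\in\Z$. Let $w(T,\mu)$ be its inverse, extended by the value $j$ on the $j$th such interval. This is a continuous function of $\mu\in\R$.

\begin{theo}[Winding numbers for all drifts]\label{thm-main}
Fix $T_0>\pi^2$. There are constants $C,\kappa_0,n_0$ such that the following holds for all $T\in[T_0^{-1},T_0]$.
\begin{itemize}
\item[(a)] Let $(T,w,\mu)$ be given by \eqref{param}, and put
\[
\kappa:=n\dist(w,\Z)+n\max(T-\pi^2,0)^{3/2}.
\]
If $\kappa\ge\kappa_0$, then for every $\omega\in\Z$,
\eq\label{main}
\bigg|\Prob_\mu(\W=\omega)-\frac{e^{-L(\omega-nw)^2}}{\sum_{j\in\Z}e^{-L(j-nw)^2}}\bigg|\le\frac C\kappa\,e^{-|\omega-nw|}.
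\endeq
\item[(b)] For all $\mu\in\R$, $n\ge n_0$ and $t\ge0$, we have $\Prob_\mu(|\W-nw(T,\mu)|\ge t)\le Ce^{-t}$. In particular, $\Ex_\mu\W=nw(T,\mu)+\bigO(1)$.
\end{itemize}
\end{theo}

Part (b) proves the conjecture of \cite{BL1} and identifies the limit. The case $\lambda=0$ of part (a) is the discrete Gaussian law of \cite[Theorem 1.2(c)]{LW}. If $T\le\pi^2+o(1)$ and $w\to0$, then $L\to\infty$, so the law concentrates on at most two values, as it does for fixed $k$. Discrete Gaussians also describe filling fractions in multi-cut ensembles \cite{BDE,BGG} and heights of tilings of cylinders \cite{ARV,CD}.

The next theorem has no lower bound on $\kappa$. For $k\ge0$ and $s\in\R$, put $K:=k+\frac12$, let $\ell$ be the positive root of $\ell^3-s\ell=K$, and define
\eq\label{def-gamma}
\gamma_k(s):=U_k(s)\Big(\frac{8\ell}{K}\Big)^{K}e^{\frac23\ell^3}.
\endeq

\begin{theo}[A uniform formula for all winding numbers]\label{thm-ratio}
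As $n\to\infty$, uniformly for $T\in[T_0^{-1},T_0]$, $\mu\in\R$ and $0\le k\le(n-1)/2$,
\eq\label{ratio}
\frac{\Prob_\mu(\W=k+1)}{\Prob_\mu(\W=k)}=\gamma_k(s)\exp\Big(2\pi n\Big[\mu-\mu_T\Big(\frac{K}{n}\Big)\Big]\Big)(1+o(1)).
\endeq
When $\kappa':=K+\max(-s,0)^{3/2}$ is large, both the term $o(1)$ and $\gamma_k(s)-1$ are $\bigO(1/\kappa')$.
\end{theo}

The symmetries listed after \eqref{tilt} give the ratios for all other $k\in\Z$. With Theorem \ref{thm-main}(b), this determines the law of $\W$ up to $o(1)$ in total variation along every sequence $(T_n,\mu_n)$ with $T_n\in[T_0^{-1},T_0]$. Formula \eqref{ratio} contains the leading terms of Proposition \ref{prop-BL} and of \cite[Theorem 1.2]{BL1}, and it covers the crossover between them. Proposition \ref{prop-BL} is an input to the proof in the case of bounded $k$ and $s$.

We note two further consequences. For bounded $s$, the expansion \eqref{crit-exp} below shows that the ratio \eqref{ratio} remains asymptotic to $F_k$ for all $k=o(n^{2/5})$. Also, the estimate on $\gamma_k$ gives the behavior of $U_k(s)$ for large $k$, uniformly on the real line. The logarithmic derivative of $U_k$ was analyzed for large $k$, and for complex $s$, by Schmidt and Buckingham \cite{SB}.

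\subsection{Results on the correlation functions}
Fix finitely many space-time points in the tacnode scaling of \cite{BL2}. Their times are $T/2+\bigO(n^{-1/3})$ and their angles are $-\pi+\bigO(n^{-2/3})$. Let $\rho_\mu$ be the rescaled correlation function at these points, and let $\rho^{(k)}$ be that of the $k$-tacnode process. By \cite[Theorem 1.4]{BL2}, if $s$ converges to a finite limit, then $\rho_{\mu_k^*}\to\rho^{(k)}$ for each fixed $k\ge0$. The transition from one value of $k$ to the next is excluded there. It turns out to be a mixture.

\begin{theo}[The transition between $k$-tacnode processes]\label{thm-kernel}
Fix $k\ge0$ and let $s$ converge to a finite limit. Uniformly for $\mu_k^*\le\mu\le\mu_{k+1}^*$,
\[
\rho_\mu=\frac{\rho^{(k)}+F_k\,\rho^{(k+1)}}{1+F_k}+o(1).
\]
\end{theo}

We do not study the local statistics when $k\to\infty$.

\subsection{Outline and notation}
In \S\ref{sec-proofs} we deduce the theorems from two lemmas on orthogonal polynomials. In \S\ref{sec-rhp} we construct the elliptic curve and prove the inequalities needed for steepest descent. These must be uniform while two branch points collide, and while all four approach the lattice. Parametrices are built in \S\ref{sec-param}, and the two lemmas are proved in \S\ref{sec-error}. The removal of poles follows \cite{BKMM,BlL}, the triangular regions are adapted from \cite{BL2}, and the Airy parametrix is that of \cite{DKMVZ}.

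\medskip\noindent{\it Notation.} The positive constants $c,C$ depend only on $T_0$, and $A\asymp B$ means $cB\le A\le CB$. We write $z=x+iy$ and
\[
\sigma_3:=\bbm1&0\\0&-1\ebm,\qquad \bU(a):=\bbm1&a\\0&1\ebm,\qquad \bL(a):=\bbm1&0\\a&1\ebm.
\]

\section{Proofs of the main theorems assuming results on orthogonal polynomials}\label{sec-proofs}

\subsection{The parameters}
Put $q:=e^{-L}$ and
\[
\vartheta(v):=\sum_{m\in\Z+\frac12}(-1)^{m-\frac12}e^{-Lm^2+2mv}
=2q^{1/4}\sinh v\prod_{j\ge1}(1-q^{2j})(1-q^{2j}e^{2v})(1-q^{2j}e^{-2v}).
\]
Define
\[
\cC(v):=\frac{\vartheta'(v)}{\vartheta(v)}=\sum_{j\in\Z}\coth(v-jL),\qquad
\cT(v):=\cC\Big(v+\frac{i\pi}2\Big)=\sum_{j\in\Z}\tanh(v-jL).
\]
Both functions are odd and $i\pi$-periodic, and both increase by $2$ under $v\mapsto v+L$. The heat equation for $\vartheta$ gives
\eq\label{heat}
-4\partial_L\cC=\cC''+2\cC\cC',\qquad -4\partial_L\cT=\cT''+2\cT\cT'.
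\endeq
With $\cT$ evaluated at $\lambda$, and subscripts denoting derivatives, \eqref{param} reads
\eq\label{param2}
T=\pi^2\cT_\lambda,\qquad Tw=-\pi^2\cT_L,\qquad T\mu=\pi(\cT-\lambda\cT_\lambda-L\cT_L).
\endeq

\begin{lem}\label{lem-param}
Fix $T>0$. The function $w$ maps the level curve of $T$ in the $(\lambda,L)$ half-plane diffeomorphically onto $\R$ if $T>\pi^2$, and onto $\R\setminus\Z$ if $T\le\pi^2$. The function $\mu_T$ is odd and analytic, and
\[
\mu_T'(w)=\frac L\pi,\qquad \mu_T(w+1)=\mu_T(w)+\frac{2\pi}T,\qquad \mu_T(0+)=\mu_c(T).
\]
The range $0\le w\le\frac12$ corresponds to $0\le\lambda\le L/2$.
\end{lem}

\begin{proof}
For fixed $\lambda/L$, the sum defining $T$ has negative derivative in $L$. It decreases from $\infty$ to $0$, or to $\pi^2$ if $\lambda/L\in\Z$. So the level curve is an analytic graph over $\lambda/L$, with the integers removed if $T\le\pi^2$.

We claim that $H:=\cT_{\lambda\lambda}\cT_{LL}-\cT_{\lambda L}^2$ is negative. The elliptic function $Q:=\cT'$ satisfies $Q'^2=-4Q^3+a_2Q^2+a_1Q+a_0$. The roots of this cubic are $Q(0)>0$, $Q(L/2)>0$ and $\cC'(L/2)<0$, so $a_0<0$. By \eqref{heat},
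\[
16H=Q'(Q'''+8QQ')-(Q''+2Q^2)^2=-4a_0Q+a_0a_2-a_1^2/4.
\]
Hence $H$ is largest where $Q$ is largest, which is at $\lambda=0$. There $H=-\cT_{\lambda L}^2<0$.

By \eqref{param2}, $w$ therefore has no critical point on the level curve. The map $\lambda\mapsto-\lambda$ changes the signs of $w$ and $\mu$, and $\lambda\mapsto\lambda+L$ adds $1$ to $w$ and $2\pi/T$ to $\mu$. In particular $w=\frac12$ at $\lambda=L/2$. If $T\le\pi^2$ and $\lambda/L\downarrow0$, then $L\to\infty$, $T=\pi^2\sech^2\lambda+o(1)$ and $Lw\to0$, so $\mu\to\mu_c$. Finally, \eqref{param2} gives $d(T\mu)=-\pi(\lambda\,d\cT_\lambda+L\,d\cT_L)$. At fixed $T$ this is $d\mu=(L/\pi)\,dw$.
\end{proof}

By symmetry we assume from now on that $0\le\lambda\le L/2$. The condition $T\in[T_0^{-1},T_0]$ then forces $\lambda\le C$ and $L\ge c$. From \eqref{param} we get $w\le Cq^2\lambda$ and $T-\pi^2\le Cq^2$. Thus
\eq\label{kappastar}
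\kappa\le C\kappa_*,\qquad\text{where }\kappa_*:=nq^2(\lambda+q).
\endeq

\subsection{The results on orthogonal polynomials}
If $\cH_n(\tau)\ne0$, there is a unique polynomial $p_n(z)=z^n+c_nz^{n-1}+\cdots$ that is orthogonal to all polynomials of lower degree for the weight $e^{-nV}$ on $\Lambda_\tau$. Differentiating the $n$-fold sum for $\cH_n$ gives \cite[Proposition 4.2]{BL1}
\eq\label{diffid}
\partial_\tau\log\cH_n(\tau)=inT\mu+Tc_n.
\endeq
Define
\[
\Theta(v):=\sum_{\omega\in\Z}\xi^\omega e^{-L(\omega-nw)^2+2(\omega-nw)v},
\]
and let $\Theta_+$ be the same sum with $|\xi|$ in place of $\xi$.

\begin{lem}\label{lem-elliptic}
Fix $c_0>0$. Let $0<\lambda\le L/2$, and let $\kappa_*$ be large enough. Suppose $\big|\log|\xi|\big|\le2$, $|\Theta(0)|\ge c_0\Theta_+(0)$ and $\cH_n(\tau)\ne0$. Then
\[
inT\mu+Tc_n=\partial_\tau\log\Theta(0)+\bigO(1/\kappa_*).
\]
\end{lem}

\begin{lem}\label{lem-hermite}
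Fix $k\ge0$. Let $T_0^{-1}\le T<\pi^2$ and $\mu=\mu_c(T)$, and let $S:=n\lambda_c^3$ be large enough. Put
\[
w_0:=16\sinh\lambda_c\cosh^3\lambda_c,\qquad a:=\frac{k!}{\sqrt{2\pi}}\,(nw_0)^{-K}.
\]
If $|a\xi|=\frac12$ and $\cH_n(\tau)\ne0$, then
\[
inT\mu+Tc_n=\partial_\tau\log\big(\xi^k(1+a\xi)\big)+\bigO(1/S).
\]
\end{lem}

The constants in these lemmas may also depend on $c_0$ and on $k$, respectively. The zeros of $\cH_n$ are isolated and are poles of \eqref{diffid}. So $\cH_n$ has no zero on a curve along which the other hypotheses of either lemma hold, and we may integrate along such a curve.

\subsection{Proof of Theorem \ref{thm-main} (all drifts)}
By continuity we may assume $\lambda>0$. Jacobi's triple product shows that the zeros of $\Theta(0)$ in $\xi$ are negative, and that their logarithmic moduli form an arithmetic progression with difference $2L\ge c$. It also shows that $|\Theta(0)|\ge c_0\Theta_+(0)$ on every circle whose logarithmic radius is at distance at least $c$ from this progression. Choose two such circles, with $\log|\xi|\in[1,2]$ and $\log|\xi|\in[-2,-1]$.

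Integrate \eqref{diffid} from $\xi=1$ along the positive axis, where $\Theta=\Theta_+$, and then around each circle. By Lemma \ref{lem-elliptic} and \eqref{genfun},
\[
\Ex_\mu\big[\xi^{\W}\big]=\frac{\Theta(0)}{\Theta(0)|_{\xi=1}}\,\big(1+\bigO(1/\kappa_*)\big)
\]
on both circles. The fraction is the generating function of the discrete Gaussian in \eqref{main}. It is $\bigO(|\xi|^{nw})$ because $L\ge c$. Apply Cauchy's formula on the larger circle when $\omega\ge nw$, and on the smaller one otherwise. With \eqref{kappastar} this proves (a).

For (b), let $w=w(T,\mu)$. Choose $w_-<w<w_+$ with $|w_\pm-w|\le3\kappa_0/n$ and $\dist(w_\pm,\Z)\ge\kappa_0/n$. Then $\mu_T(w_-)<\mu<\mu_T(w_+)$. By \eqref{tilt}, $\W$ is stochastically increasing in $\mu$. So the two tail bounds follow from (a) at $w_\pm$. \qed

\subsection{Proof of Theorem \ref{thm-ratio} (the uniform formula)}
By \eqref{tilt}, the quantity
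\[
G:=\frac{\Prob_\mu(\W=k+1)}{\Prob_\mu(\W=k)}\,e^{-2\pi n[\mu-\mu_T(K/n)]}
\]
does not depend on $\mu$. We must show that $G/\gamma_k(s)\to1$. After passing to a subsequence, one of the following three cases holds.

\smallskip\emph{Case 1: $k$ is fixed and $s$ is bounded.} We derive the expansion of $\mu_T(K/n)$ for all $K=o(n)$. Any limit point of the parameters $(\lambda,q)$ belonging to $w=K/n$ has $w=0$ and $T=\pi^2$, so it is $(0,0)$. With $\varepsilon:=\lambda+q$, \eqref{param} gives
\[
1-\frac T{\pi^2}=\lambda^2-8q^2+\bigO(\varepsilon^4),\qquad w=16q^2\lambda\,(1+\bigO(\varepsilon^2)),\qquad \pi\mu=Lw+\frac23\lambda^3+\bigO(\varepsilon^5).
\]
The first two equations show that $\lambda\asymp q\asymp(K/n)^{1/3}$ and $(2n)^{1/3}\lambda=\ell(1+\bigO(\varepsilon^2))$. Hence
\eq\label{crit-exp}
2\pi n\,\mu_T(K/n)=K\log\frac{8\ell(2n)^{2/3}}{K}+\frac23\ell^3+\bigO(K^{5/3}n^{-2/3}).
\endeq
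For fixed $k$, Proposition \ref{prop-BL} at $\mu=\mu^*_{k+1/2}$ says that the ratio of probabilities is $F_k(1+o(1))$. With \eqref{crit-exp} this gives $G=\gamma_k(s)(1+o(1))$.

\smallskip\emph{Case 2: $\kappa'\to\infty$.} Take $w=K/n$, so that $\kappa\asymp\kappa'$. The discrete Gaussian in \eqref{main} gives equal mass, at least $c$, to $k$ and $k+1$. Therefore $G=1+\bigO(1/\kappa')$ whenever $\kappa'$ is large. In this estimate we may hold $k$ and $s$ fixed and let $n\to\infty$. Case 1 then gives $\gamma_k(s)=1+\bigO(1/\kappa')$. This also proves the last sentence of the theorem.

\smallskip\emph{Case 3: $k$ is fixed and $s\to+\infty$.} Now $S\asymp s^{3/2}\to\infty$. By Lemma \ref{lem-hermite}, $\Ex_{\mu_c}[\xi^{\W}]$ is a constant times $\xi^k(1+a\xi)(1+\bigO(1/S))$ on $|a\xi|=\frac12$. So the ratio of probabilities at $\mu=\mu_c$ is $a(1+\bigO(1/S))$.

Let $(\lambda,q)$ belong to $(T,w)$ with $0<w\le K/n$. Then $q\to0$, since $w=0$ and $q>0$ would force $T>\pi^2$. From \eqref{param},
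\[
0\le\lambda^2-\lambda_c^2=\bigO(q^2),\qquad w=16q^2\sinh\lambda\cosh^3\lambda\,(1+\bigO(q^2)).
\]
Thus $q^2=\bigO(1/(n\lambda_c))=o(\lambda_c^2)$, and $2L=\log(w_0/w)+o(1)$ uniformly in $w$. Integrating $\mu_T'=L/\pi$ gives
\[
2\pi n\,\big(\mu_T(K/n)-\mu_c\big)=K\log(nw_0/K)+K+o(1).
\]
So $G\to k!\,(e/K)^K/\sqrt{2\pi}$. Since $\frac23\ell^3=\frac23s^{3/2}+K+o(1)$, \eqref{Uinfty} shows that $\gamma_k(s)$ has the same limit. \qed

\subsection{Proof of Theorem \ref{thm-kernel} (the correlation functions)}
The Cameron--Martin density of the drift depends only on $\W$. So the correlation function $\rho[\omega]\ge0$ of the process conditioned on $\W=\omega$ does not depend on $\mu$, and
\[
\rho_\mu=\sum_\omega\Prob_\mu(\W=\omega)\,\rho[\omega].
\]
For each fixed $j\in\Z$ we know that $\Prob_{\mu_j^*}(\W=j)\to1$ and that $\rho_{\mu_j^*}$ is bounded; for $j<0$ use reflection. If $\mu\ge\mu_j^*$ and $\omega\le j-1$, then by \eqref{tilt}
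\[
\frac{\Prob_\mu(\W=\omega)}{\Prob_{\mu^*_{j-1}}(\W=\omega)}\le\frac{\Prob_\mu(\W=j-1)}{\Prob_{\mu^*_{j-1}}(\W=j-1)}\to0.
\]
So the terms with $\omega<j$ contribute $o(1)$ to $\rho_\mu$. In the same way, the terms with $\omega>j$ contribute $o(1)$ when $\mu\le\mu_j^*$. Taking $\mu=\mu_j^*$ shows that $\rho[j]\to\rho^{(j)}$ for $j\ge0$. For $\mu_k^*\le\mu\le\mu_{k+1}^*$ only the terms $\omega=k,k+1$ remain. Their weights have sum $1-o(1)$ and ratio $F_k(1+o(1))$. \qed

\section{Setup of the Riemann--Hilbert problem}\label{sec-rhp}

Assume $\cH_n(\tau)\ne0$, and put
\[
E(z):=e^{2\pi i(nz-\tau)}=(-1)^{n+1}\xi^{-1}e^{2\pi inz}.
\]
We need only the first row of the usual problem for $p_n$. Define the row vector $\mathbf Y$ by
\eq\label{def-Y}
\mathbf Y(z)\,\bU\Big(\frac1{1-E}\Big)=\bigg[\,p_n(z)e^{-nV(z)/2},\ \ -\frac{e^{nV(z)/2}}{2\pi in}\sum_{\nu\in\Lambda_\tau}\frac{p_n(\nu)e^{-nV(\nu)}}{z-\nu}\,\bigg].
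\endeq
The residues cancel, so $\mathbf Y$ is entire. By orthogonality, the sum is $\bigO(z^{-n-1})$ at a fixed distance from $\Lambda_\tau$. Until \S\ref{sec-hermite} we work under the hypotheses of Lemma \ref{lem-elliptic}.

\subsection{The elliptic curve}
Put $b:=\lambda/2+i\pi/4$ and $z_c:=i\mu-2\pi i\cT(\lambda)/T$. Define
\eq\label{curve}
z(u):=z_c+\frac{\pi i}T\big[\cC(b+u)+\cC(b-u)\big],\qquad \eta(u):=\frac{\pi i}2\big[\cC(b-u)-\cC(b+u)\big].
\endeq
The function $z$ is even and elliptic of order two, with periods $L,i\pi$ and poles at $\pm b$. The function $\eta$ is odd and $i\pi$-periodic, and $\eta(u-L)=\eta(u)+2\pi i$. The reflection $u\mapsto\bar u+i\pi/2$ sends $(z,\eta)$ to $(-\bar z,-\bar\eta)$. The four branch points are
\[
\beta:=z(0),\qquad\alpha:=z(-L/2),\qquad-\bar\beta,\qquad-\bar\alpha.
\]
We have $\eta(0)=0$ and $\eta(-L/2)=\pi i$. Let $\phi(u):=\int_0^u\eta\,dz$.

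\begin{lem}\label{lem-periods}
Near $u=-b$,
\eq\label{eta-inf}
u+b=\frac{\pi i}{Tz}+\bigO(z^{-2}),\qquad \eta=-\frac{V'(z)}2+\frac1z-\frac{g_1}{z^2}+\bigO(z^{-3}),\qquad g_1:=-i\mu+\frac{2\pi iw}T.
\endeq
The function $\phi$ is odd and well defined modulo $2\pi i$, and modulo $2\pi i$,
\eq\label{periods}
\phi(u+i\pi)=\phi(u)+2\pi iw,\qquad \phi(u-L)=\phi(u)+2\pi iz-\pi i.
\endeq
\end{lem}

\begin{proof}
Put $v=u+b$. Then
\[
A:=\eta+\frac{V'}2=\pi i\,[\cT(\lambda-v)-\cT(\lambda)],\qquad z=i\mu+\frac{\pi i}T\Big[\frac1v-\cT(\lambda)\Big]+\bigO(v).
\]
By \eqref{heat} and \eqref{param2}, $w=\cT/2+\cT''/(4\cT')$ at $\lambda$. Expanding $A$ gives \eqref{eta-inf}. It follows that all residues of $\eta\,dz$ are $\pm1$.

Next integrate $A^2\,dz$ around a period rectangle with $|\Re u|\le L/2$. Since $A(u)=V'-A(-u)$, the only residue is $-2T(g_1+i\mu)=-4\pi iw$, at $u=b$. Since $A(u+L)=A(u)-2\pi i$, the integral equals $-4\pi i\int A\,dz$, taken upward along the left side. This gives the first relation in \eqref{periods}.

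For the second relation, the substitution $X=\coth v$ gives, for real $t$,
\[
I(t):=\int_{\R+i\pi/4}\tanh(v-t)\,d\coth v=(i\pi-2t)\sech^2t-2\tanh t.
\]
Insert the series for $\cC$ into $\int_0^Lz\,d\eta$ and unfold the integral to the whole line. After integration by parts, the terms containing only $\tanh$ or only $\coth$ cancel in pairs, and the two families of mixed terms are equal. By \eqref{param},
\[
\int_0^Lz\,d\eta=-2\pi iz_c-\frac{\pi^2}T\sum_{j\in\Z}I(\lambda-jL)=-\pi i.
\]
Hence $2\phi(-L/2)=-\int_{-L/2}^{L/2}\eta\,dz=2\pi i\alpha-\pi i$. This is the second relation at $u=L/2$, and its two sides have the same derivative.
\end{proof}

Define
\[
\eta_\beta:=\eta,\qquad\eta_\alpha:=\eta-\pi i,\qquad\Phi_\beta:=2\Re\phi,\qquad\Phi_\alpha:=\Phi_\beta+2\pi y.
\]
By the last step of the proof, $\Phi_e=2\Re\int_e^z\eta_e\,dz$ for $e\in\{\alpha,\beta\}$.

\subsection{Sign conditions}
The function $\cP:=-\Im\cC$ is positive for $0<\Im v<\pi/2$, and
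\[
\Re z=\frac\pi T\big[\cP(b+u)+\cP(b-u)\big],\qquad \Re\eta=\frac\pi2\big[\cP(b-u)-\cP(b+u)\big].
\]
On the line $v=\sigma+i\pi/4$ we have
\[
\cP=\sum_j\sech2(\sigma-jL),\qquad \Re\cC'=2\sum_j\sech^22(\sigma-jL).
\]
These are rescaled versions of $\mathrm{dn}$ and of $\mathrm{dn}^2$ plus a constant, so both decrease strictly with $\dist(\sigma,L\Z)$. For $-L/2<u<0$, the point $\lambda/2+u$ is closer to $L\Z$ than $\lambda/2-u$ is. Thus $\Im z$ increases and $\Re\eta<0$ on this interval. Its image $\Gamma_0$ is an arc from $\alpha$ to $\beta$ that is a graph over the $y$-axis.

Each of the two annuli $\{0<\pm\Im u<\pi/4\}/L\Z$ is mapped conformally onto the right half-plane minus $\Gamma_0$. Call them the sheets $\pm$. On the strip $\Im\alpha<y<\Im\beta$, let the \emph{inner branch} $u(z)$ be the branch that sends $\Gamma_0$ to $(-L/2,0)$. For $x>0$, it lies on sheet $+$ to the left of $\Gamma_0$ and on sheet $-$ to the right. The \emph{outer branch} is its continuation to the two complementary half-planes across the rays $\alpha+\R_+$ and $\beta+\R_+$. On both branches, $\Phi_\alpha$ and $\Phi_\beta$ are even in $x$.

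As $x\to+\infty$, the inner branch tends to $-b+jL$ for some integer $j$ that depends continuously on $(\lambda,L)$. When $\lambda=L/2$, the segment from $-L/4$ to $-b$ is mapped to a horizontal ray. So $j=0$, and \eqref{eta-inf} applies.

\begin{lem}\label{lem-ridge}
On the outer branch, $\Re\eta<0$ in the quadrants $\{x>0,\ y>\Im\beta\}$ and $\{x>0,\ y<\Im\alpha\}$. There is a continuous curve
\[
\Gamma=\{X(y)+iy:\Im\alpha\le y\le\Im\beta\},\qquad X\ge0,
\]
from $\alpha$ to $\beta$ along which $\eta$, on the inner branch, is purely imaginary and moves monotonically from $\pi i$ to $0$. On $\Gamma$ we have $\Phi_\alpha\ge0$ and $\Phi_\beta\ge0$. In particular, $\Im\alpha\le0\le\Im\beta$.
\end{lem}

\begin{proof}
We first show that
\eq\label{downcross}
\partial_x\Re\eta<0\quad\text{at every zero of $\Re\eta$ on sheet $+$.}
\endeq
Let $v=\sigma+i\theta$ with $0<\theta<\pi/2$, and put $\varphi=2i\theta$. Then
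\[
\cP(v)=\frac i2[\cC(v)+\cC(\varphi-v)],\qquad|\cC'(v)|^2=\cC'(v)\cC'(\varphi-v).
\]
For fixed $\varphi$, the right sides are elliptic in $v$ and invariant under $v\mapsto\varphi-v$. They have poles of orders one and two, respectively, at $0$ and $\varphi$. Hence
\[
|\cC'(v)|^2=B_2(\varphi)\cP^2+B_1(\varphi)\cP+B_0(\varphi),
\]
with $i\pi$-periodic coefficients. Changing the signs of $v$ and $\varphi$ shows that $B_0,B_2$ are even and $B_1$ is odd. Comparing Laurent series at $v=0$ and using \eqref{heat},
\[
B_1=-2i(\cC''+2\cC\cC')(\varphi)=8\,\partial_L\sum_{j\in\Z}\frac{\sin4\theta}{\cosh2jL-\cos4\theta}.
\]
This is positive for $\pi/4<\theta<\pi/2$.

On sheet $+$, the point $b+u$ has $\theta$ in this range, and $b-u$ has imaginary part $\pi/2-\theta$. At a zero of $\Re\eta$, the function $\cP$ has the same value at both points. So $|\cC'(b+u)|^2-|\cC'(b-u)|^2=2B_1\cP>0$. By \eqref{curve},
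\[
\Re\frac{d\eta}{dz}=-\frac T2\,\frac{|\cC'(b+u)|^2-|\cC'(b-u)|^2}{|\cC'(b+u)-\cC'(b-u)|^2}<0,
\]
which is \eqref{downcross}.

On sheet $+$ we have $\Re\eta\to+\infty$ as $x\to+\infty$. By \eqref{downcross}, $\Re\eta>0$ on every rightward horizontal ray that misses $\Gamma_0$. On sheet $-$ the sign is reversed. This proves the first assertion, and it shows that $\Re\eta<0$ on the inner branch to the right of $\Gamma_0$.

To the left of $\Gamma_0$, each horizontal segment with $x>0$ contains at most one zero of $\Re\eta$. Let $X(y)$ be its abscissa, or $0$ if there is none. The zeros are nondegenerate, so $X$ is continuous. On the segments $\{0<x<\Re e,\ y=\Im e\}$, $e\in\{\alpha,\beta\}$, we have $\Re\eta\ge0$ by continuity from the quadrants of sheet $+$, and so $\Re\eta>0$ by \eqref{downcross}. Hence $X(y)\to\Re e$ as $y\to\Im e$.

Since $\partial_x\Phi_\beta=2\Re\eta$, the maximum $m(y):=\max_x\Phi_\beta(x+iy)$ is attained exactly at $x=\pm X(y)$. Thus $m'(y)=-2\Im\eta(X(y)+iy)$. By Hadamard's three lines theorem for $e^{2\phi}$, the function $m$ is convex. So $\Im\eta$ is monotone on $\Gamma$, and $-2\pi\le m'\le0$. The inequalities now follow from $m(\Im\beta)=0$ and $m(\Im\alpha)+2\pi\Im\alpha=0$.
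\end{proof}

\subsection{Uniform estimates}
Define
\[
r:=1+\frac{|z-\alpha|}{q},\qquad\varrho:=\min(1,qr),\qquad\sz_\alpha:=\varrho(\lambda+\varrho),\qquad\sz_\beta:=\min(1,q+|z-\beta|)^{1/2}.
\]
The function $\sz_e$ measures the size of $\eta_e$. In the next lemma $\eta_e$ is continued from $e$, and the constants in (a)--(c) are uniform on bounded subsets of $\{x\ge-q\}$.

\begin{lem}\label{lem-size}
The points $\alpha,\beta$ are bounded, $\Re\alpha\asymp q$, and $\Re\beta\asymp|\alpha-\beta|\asymp1$. For $e\in\{\alpha,\beta\}$ and every sufficiently small fixed $\delta_1>0$, the following hold.
\begin{itemize}
\item[(a)] If $|z-e|\le2\delta_1q$, then $\eta_e^2=c_e(z-e)(1+\bigO(|z-e|/q))$, where $|c_e|\asymp\sz_e(e)^2/q$.
\item[(b)] We have $|\eta_e|\le C\sz_e$. Along a segment of length $t\le q$ that starts at $z$, the function $\eta_e$ changes by at most $C(t/q)^{1/2}\sz_e(z)$.
\item[(c)] If $|z-e|\ge\delta_1q$, every path from $e$ to $z$ has a point where $|\eta_e|\ge c\,\sz_e(z)$. Here $c$ depends on $\delta_1$.
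\item[(d)] On both branches, $|\Re u|\le L/2+C$ and $e^{-2|\Re u|}\asymp\varrho$. This remains true after continuation by a distance at most $\delta_1q$.
\end{itemize}
\end{lem}

\begin{proof}
The functions \eqref{curve} depend continuously on $(\lambda,q)$ up to $\lambda=0$ and $q=0$, locally uniformly in $u$. At the half periods we have $z''\ne0$. We also have $\eta'\ne0$ there, because $\Re\cC'>0$ on $\Im v=\pi/4$. Compactness therefore gives the whole lemma when $q$ is bounded below, and the statements near $\beta$ for all $q$.

For small $q$, put $u=-L/2+\sigma$ and $t=2q\cosh2\sigma$. Expanding each $\coth$ in exponentials gives
\[
z=z_c-\frac{8\pi i}T\sum_{j\ge1}\frac{q^j\sinh2jb}{1-q^{2j}}\cosh2j\sigma,\qquad
\eta_\alpha=4\pi i\sum_{j\ge1}\frac{q^j\cosh2jb}{1-q^{2j}}\sinh2j\sigma.
\]
So, for $|t|+q$ below a small constant,
\[
z-z_c=\frac{4\pi\cosh\lambda}T\,t+\bigO(|t|^2+q^2),\qquad
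\eta_\alpha^2=4\pi^2(t^2-4q^2)\big(\sinh\lambda+it\cosh2\lambda+\bigO(|t|^2+q^2)\big)^2,
\]
with error terms analytic in $t$. Thus $t$ is a uniformly conformal coordinate on a fixed disk about $\alpha$, and $\alpha,-\bar\alpha$ correspond to $t=\pm2q$.

This gives the positions of the branch points, part (a), and the first bound in (b). Cauchy's estimate gives $|(\eta_\alpha^2)'|\le C\sz_\alpha^2/q$, and taking square roots gives the second bound in (b).

For (c), part (a) suffices when $|z-\alpha|\le Cq$. Otherwise choose a small radius $\rho\asymp\varrho(z)$ such that the path crosses both circles $|t|=\rho$ and $|t|=4\rho$. One of these radii differs from $\sinh\lambda/\cosh2\lambda$ by a factor of at least two. On that circle $|\eta_\alpha|\ge c\rho(\lambda+\rho)$.

For (d), the preimage of the segment $[-\bar\alpha,\alpha]$ in $\C/i\pi\Z$ consists of loops around the cylinder, within bounded distance of the lines $\Re u\in L/2+L\Z$. Neither branch crosses these loops, so $|\Re u|\le L/2+C$. The relation $e^{-2|\Re u|}\asymp\varrho$ follows from $t=2q\cosh2\sigma$ on the disk. Since $z$ has order two, the remaining $u$ satisfy $|\Re u|\le C$ and $\varrho\asymp1$.
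\end{proof}

\subsection{The contours}\label{sec-contours}
Fix small constants $\delta'\ll\delta\ll\delta_1$, and put $h:=\delta q$ and $h':=\delta'h$. Let
\[
\cS:=\{\Im\alpha-h<y<\Im\beta+h\}.
\]
We describe the contours in $x\ge0$. Every object comes with its mirror image in the imaginary axis.

Let $\Delta_\beta$ be the triangle with vertices $\beta$, $\beta+2he^{\pi i/6}$, $\beta+2he^{5\pi i/6}$. Let $\Delta_\alpha$ be the triangle with vertices $\alpha$, $\alpha+2he^{-\pi i/6}$, $\alpha+2he^{-5\pi i/6}$. Each has its base on one of the two lines forming $\partial\cS$. We call the side of a triangle that faces the imaginary axis its \emph{near} side, and the other its \emph{far} side. The base likewise separates a near part from a far part of its line. Define the two \emph{walls}
\[
\Gamma_\beta:=[\beta,\beta-ih]\cup(\Gamma-ih),\qquad\Gamma_\alpha:=[\alpha,\alpha+ih]\cup(\Gamma+ih).
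\]
Finally, let $\mathbb D_e$ be the disk of radius $h/4$ about $e$.

The inner branch extends to $\cS$ minus the triangles, and we use it on the walls. We use the outer branch on the triangles and on $\partial\cS$.

\begin{lem}\label{lem-signs}
Let $e\in\{\alpha,\beta\}$. The following hold within distance $2h'$ of the stated contours, outside $\mathbb D_e$.
\begin{itemize}
\item[(a)] We have $n\Phi_e\ge c\kappa_*r^{1/2}$ on the near side of $\Delta_e$, on the near part of its line, and on the part of $\Gamma_e$ at distance more than $4h$ from the other point of $\{\alpha,\beta\}$.
\item[(b)] We have $n\Phi_e\le-c\kappa_*r^{1/2}$ on the far side of $\Delta_e$ and on the far part of its line.
\item[(c)] Within $5h$ of $\beta$ we have $y\ge h/2$ on $\Gamma_\alpha$. Within $5h$ of $\alpha$ we have $y\le-h/2$ on $\Gamma_\beta$.
\end{itemize}
Moreover, $|\Phi_e|\le C\delta^{1/2}h$ within $7h$ of $e$, with $C$ independent of $\delta$.
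\end{lem}

\begin{proof}
The last bound follows from Lemma \ref{lem-size}(a). On $\Gamma$ we have $2\pi y=\Phi_\alpha-\Phi_\beta$, and both terms are nonnegative. So $y\ge-C\delta^{1/2}h$ on $\Gamma$ near $\beta$, and $y\le C\delta^{1/2}h$ on $\Gamma$ near $\alpha$. This gives (c).

On bounded sets, $nq\sz_\alpha\ge c\kappa_*r$ and $nq^{3/2}\ge c\kappa_*r^{1/2}$. So it is enough there to prove $|\Phi_\alpha|\ge cq\sz_\alpha$ and $|\Phi_\beta|\ge cq^{3/2}$, with the stated signs. We treat $\alpha$. The argument for $\beta$ is the same after complex conjugation, except that the final step is not needed.

The curve $\Gamma$ leaves $\alpha$ at an angle $\psi\in[0,\pi]$, and $\eta_\alpha\in-i\R_+$ on it. By Lemma \ref{lem-size}(a), for $\theta=\arg(z-\alpha)$ and $|z-\alpha|\le3h$,
\[
\Phi_\alpha=\frac43|c_\alpha|^{1/2}|z-\alpha|^{3/2}\Big(\sin\frac{3\theta-\psi}2+\bigO(\delta)\Big).
\]
The sine is at least $2^{-1/2}$ for $\theta=\pi/2$ and $\theta=-5\pi/6$, and at most $-2^{-1/2}$ for $\theta=-\pi/6$. This settles the three segments that issue from $\alpha$.

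Next let $z\in\Gamma$ and $0\le t\le h$. We claim that
\eq\label{gain}
-\Im\eta_\alpha(z+it)\ge c\,(t/q)^{1/2}\,\sz_\alpha(z).
\endeq
If $|z-\alpha|\le\delta_1q$, then $|z+it-\alpha|\ge t$, and the argument of $\eta_\alpha$ changes by at most $\pi/4+\bigO(\delta_1)$ between $z$ and $z+it$. So \eqref{gain} follows from Lemma \ref{lem-size}(a). Otherwise, monotonicity along $\Gamma$ and Lemma \ref{lem-size}(c) give $-\Im\eta_\alpha(z)\ge c\,\sz_\alpha(z)$. By Lemma \ref{lem-size}(b), this changes by at most $C\delta^{1/2}\sz_\alpha(z)$, and \eqref{gain} follows for small $\delta$.

Since $\partial_y\Phi_\alpha=-2\Im\eta_\alpha$ and $\Phi_\alpha(z)\ge0$, we get $\Phi_\alpha(z+ih)\ge cq\sz_\alpha$. As $|\nabla\Phi_\alpha|\le C\sz_\alpha$, these bounds persist within distance $2h'$ if $\delta'$ is small.

On horizontal lines close to the boundary line, $\Phi_\alpha$ decreases in $x>0$ by Lemma \ref{lem-ridge}. So the bounds at the two base vertices extend to the near and far parts. This is enough on the near part, where $r\asymp1$.

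The final step is to obtain growth on the far part. Let $z_0$ be its starting point. The function $\eta$ maps the quadrant to the left half-plane, so the Schwarz--Pick lemma gives $-\Re\eta\ge\frac h4|\eta'|$ along the line. With Lemma \ref{lem-size}(b,c),
\[
\Phi_\alpha(z_0)-\Phi_\alpha(z)\ge\frac h2\max_{[z_0,z]}|\eta-\eta(z_0)|\ge\frac h2\big(c\,\sz_\alpha(z)-C\sz_\alpha(\alpha)\big).
\]
We also have $-\Phi_\alpha(z)\ge-\Phi_\alpha(z_0)\ge cq\sz_\alpha(\alpha)$. A convex combination of the two bounds gives $-\Phi_\alpha(z)\ge cq\sz_\alpha(z)$. For large $|z|$, \eqref{eta-inf} gives $\Phi_e\le-c|z|^2$ on both lines, which is stronger than needed.
\end{proof}

\section{Construction of parametrices}\label{sec-param}

\subsection{The outer model}
Define column vectors by $\mathbf c_0=[1,0]^{\mathsf T}$, $\mathbf c_{-1}=[0,1]^{\mathsf T}$ and $\mathbf c_{j+2}=-\xi\mathbf c_j$. Put
\[
\mathbf m(u):=\sum_{j\in\Z}\mathbf c_j\exp\Big(-\frac L2\big(j-nw+\tfrac12\big)^2+2\big(j-nw+\tfrac12\big)u\Big).
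\]
Writing two summation indices of opposite parity as $\omega-\frac12\pm m$, with $\omega\in\Z$ and $m\in\Z+\frac12$, gives
\eq\label{det}
\det[\mathbf m(u),\mathbf m(u')]=\Theta(u+u')\,\vartheta(u-u').
\endeq
Set
\eq\label{def-F}
\bN(u):=\frac{[\mathbf m(u),\ i\mathbf m(-u)]}{\sqrt{\vartheta(2u)}},\qquad\bM(u):=\bN(-b)^{-1}\bN(u),\qquad\bF:=\bM e^{n\phi\sigma_3}.
\endeq
By \eqref{det}, $\det\bN=i\Theta(0)\ne0$, so $\det\bF=1$. We write $\bF(z)$ when the inner branch is used and $\Fo(z)$ when the outer branch is used. The square root is continued together with $u(z)$.

\begin{lem}\label{lem-outer}
\begin{itemize}
\item[(a)] The matrix $\Fo$ is analytic off the segments $[-\bar\beta,\beta]$ and $[-\bar\alpha,\alpha]$. Oriented from left to right, they carry the respective jumps
\[
\Fo_+=\Fo_-\bbm0&1\\-1&0\ebm,\qquad\Fo_+=\Fo_-\bbm0&E^{-1}\\-E&0\ebm.
\]
\item[(b)] As $z\to\infty$, we have $\bM=\Id+\bM_1/z+\bigO(z^{-2})$, where $[\bM_1]_{11}=\pi i\,\Theta'(0)/(T\Theta(0))$.
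\item[(c)] Put $\bD(z):=\bM(\frac12\log\varrho(z)+i\pi/4)$, and write $\varrho'=\varrho(z')$. Then
\eq\label{D-bounds}
\|\bD(z)^{\pm1}\|\le C\varrho^{-1/2},\qquad\|\bD(z')^{-1}\bD(z)\|\le C\max(\varrho/\varrho',\varrho'/\varrho)^{1/2}.
\endeq
For $x\ge0$ and $z$ at distance at least $h/8$ from $\alpha$ and $\beta$, both branches satisfy
\[
\|(\bD^{-1}\bM)^{\pm1}\|^2\le C/\sz_\beta\le Cr^{1/2}.
\]
The mirror image of this bound holds for $x\le0$.
\end{itemize}
\end{lem}

\begin{proof}
By \eqref{periods} and the definition of $\mathbf m$, the vector $\mathbf g:=\mathbf me^{n\phi}$ satisfies
\[
\mathbf g(u+i\pi)=-\mathbf g(u),\qquad\mathbf g(u-L)=E\,e^{2L-4u}\,\mathbf g(u).
\]
A counterclockwise turn around $\beta$ sends $u$ to $-u$ and multiplies $\sqrt{\vartheta(2u)}$ by $i$. A clockwise turn around $-\bar\beta$ sends $u$ to $i\pi-u$ and multiplies the root by $-i$. Both turns multiply $\bF$ on the right by the first jump matrix. A clockwise turn around $\alpha$ sends $u$ to $-L-u$ and multiplies the root by $-ie^{2L+4u}$. This multiplies $\bF$ by the inverse of the second jump matrix. There is no monodromy at infinity, so there is no jump to the left of $-\bar\alpha$ either. This proves (a).

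By \eqref{det}, each entry of $\bM(u')^{-1}\bM(u)$ is, up to a unimodular factor,
\[
\frac{\Theta(v_1)\,\vartheta(v_2)}{\Theta(0)\sqrt{\vartheta(2u)\vartheta(2u')}},\qquad\text{where }\{\pm v_1,\pm v_2\}=\{\pm(u-u'),\pm(u+u')\}.
\]
The $(1,1)$ entry has $v_1=u-u'$ and $v_2=u+u'$. Take $u'=-b$. The logarithmic derivatives of the $\vartheta$ factors cancel at $u=-b$, so \eqref{eta-inf} gives (b).

The function $\Theta_+$ is logarithmically convex on $\R$, and $\Theta_+(v+L)=|\xi|e^{L+2v}\Theta_+(v)$. Hence $|\Theta(v)|\le Ce^{|\Re v|}|\Theta(0)|$ for $|\Re v|\le L+C$. In the same range, the product formula gives
\[
|\vartheta(v)|\asymp q^{1/4}e^{|\Re v|}d(v),\qquad d(v):=\min\big(1,\dist(v,L\Z+i\pi\Z)\big).
\]
So, for $|\Re u|,|\Re u'|\le L/2+C$,
\[
\|\bM(u')^{-1}\bM(u)\|\le C\,\frac{\exp\big|\,|\Re u|-|\Re u'|\,\big|}{\sqrt{d(2u)\,d(2u')}}.
\]
At the points $z$ considered in (c), $d(2u)\ge c\,\sz_\beta$. Now (c) follows from Lemma \ref{lem-size}(d).
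\end{proof}

\subsection{The global approximation}
Extend $X(y)$ by constants outside $[\Im\alpha,\Im\beta]$. Let $\chi_\beta$ and $\chi_\alpha$ be the indicator functions of
\[
\{|x|<X(y+h)\}\qquad\text{and}\qquad\{|x|<X(y-h)\},
\]
respectively. Define
\eq\label{def-Psi}
\bPsi:=\begin{cases}
\bF\,\bL(\chi_\alpha E-\chi_\beta)&\text{in $\cS$ minus the triangles},\\
\Fo\,\bU(-1)\,\bL(\chi_\alpha E)&\text{in }\Delta_\beta,\\
\Fo\,\bU(E^{-1})\,\bL(-\chi_\beta)&\text{in }\Delta_\alpha,\\
\Fo\,\bU\big(-\frac1{1-E}\big)&\text{outside }\cS.
\end{cases}
\endeq
The lattice lies on a line $y=\bigO(1/n)$, while $\Im\alpha\le0\le\Im\beta$ and $nh\ge c\kappa_*/q$. So the poles of $1/(1-E)$ are inside $\cS$, at distance at least $h/2$ from $\partial\cS$. Thus $\bPsi$ is analytic off the contours of \S\ref{sec-contours}. The two walls may cross, which is harmless because lower triangular unipotent matrices commute.

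Lemma \ref{lem-outer}(a) gives
\[
\bF\bL(-1)=\Fo\bL(1)\bU(-1)\ \text{ above }[-\bar\beta,\beta],\qquad
\bF\bL(E)=\Fo\bL(-E)\bU(E^{-1})\ \text{ below }[-\bar\alpha,\alpha].
\]
If $\bPsi_1,\bPsi_2$ are the formulas on the two sides of a contour, in a suitable order, then $\bPsi_1\bPsi_2^{-1}=\bF\mathbf J\bF^{-1}$. Here $\bF$ is on the branch assigned to that contour, and multiplication gives the following values of $\mathbf J$.
\eq\label{table}
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|c}
&e=\beta&e=\alpha\\\hline
\text{wall }\Gamma_e&\bL(-1)&\bL(E)\\
\text{near side of }\Delta_e&\bL(1)&\bL(-E)\\
\text{far side of }\Delta_e&\bU(-1)&\bU(E^{-1})\\
\text{near part of the line}&\bbm1-E&0\\1&(1-E)^{-1}\ebm&\bbm1-E^{-1}&0\\-E&(1-E^{-1})^{-1}\ebm\\
\text{far part of the line}&\bU\big(\frac1{1-E}\big)&\bU\big(\frac1{1-E}\big)\\
\text{base of }\Delta_e&\Id+\bigO(E)&E^{-\sigma_3/2}(\Id+\bigO(E^{-1}))E^{\sigma_3/2}
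\end{array}
\endeq
The first row does not apply to the part of a wall inside the other triangle. That part is treated in \S\ref{sec-elliptic}.

\subsection{Airy parametrices}\label{sec-airy}
Near $\beta$, write $\bPsi=\mathbf G_\beta\bL(\chi_\alpha E)$. Near $\alpha$, write $\bPsi=\mathbf G_\alpha E^{\sigma_3/2}\bL(-\chi_\beta)$. The first three rows of \eqref{table}, together with Lemma \ref{lem-outer}(a), are the Stokes data of the standard Airy problem \cite{DKMVZ}. The local coordinate $\zeta$ is defined by
\[
\frac43\zeta^{3/2}=-2n\int_e^z\eta_e\,dz.
\]
It is conformal for $|z-e|\le h$ by Lemma \ref{lem-size}(a). The proof of Lemma \ref{lem-signs} shows that the three segments from $e$ stay uniformly inside the correct sectors. The constants $e^{2n\phi}$ at $\beta$ and $e^{2n\phi}E^{-1}$ at $\alpha$ have modulus $\asymp1$.

The Airy construction therefore gives an analytic matrix $\mathbf A_e$ on $|z-e|\le h$, with determinant one, such that
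\[
\mathbf A_e\mathbf G_e^{-1}=\bM\big(\Id+\bigO(|\zeta|^{-3/2})\big)\bM^{-1},\qquad h/8\le|z-e|\le h/2.
\]
On this annulus $|\zeta|^{3/2}\asymp nq\,\sz_e(e)$. By Lemma \ref{lem-outer}(c),
\eq\label{airy}
\bD^{-1}\mathbf A_e\mathbf G_e^{-1}\bD=\Id+\bigO(1/\kappa_*).
\endeq
Indeed, the error is $\bigO(1/\kappa_*)$ at $\alpha$ and $\bigO(q^{-1/2}/(nq^{3/2}))$ at $\beta$. From now on we replace $\mathbf G_e$ by $\mathbf A_e$ inside $\mathbb D_e$ in the definition of $\bPsi$, and likewise in the mirror disks.

\section{Error analysis}\label{sec-error}

\subsection{A weighted small-norm lemma}
The matrix $\bM$ can have size $q^{-1/2}$, so the errors are small only after conjugation by $\bD$. The next lemma takes this into account and needs no regularity of the contours. It is a variant of the $\bar\partial$ method of \cite{MM}.

\begin{lem}\label{lem-small}
Let $h'\asymp q\le C$, and let $\bD$ satisfy \eqref{D-bounds}. Put
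\[
\varepsilon(z):=\varepsilon_*\sum_{e\in\{\alpha,\beta,-\bar\beta\}}(1+|z-e|/q)^{-4}.
\]
Let $\bR$ be a bounded measurable row vector that tends to $[1,0]$ at infinity. Suppose that for every $z_0$ there is an analytic row vector $\bR_{z_0}$ on the disk $|z-z_0|<h'$ such that, on this disk,
\[
\|(\bR-\bR_{z_0})\bD(z_0)\|\le\varepsilon(z_0)\,\|\bR\,\bD(z_0)\|.
\]
If $\varepsilon_*$ is small enough, then $z(\bR(z)-[1,0])$ has a limit $\bR_1$ as $z\to i\infty$, and $\|\bR_1\|\le C\varepsilon_*$.
\end{lem}

\begin{proof}
Let $B:=\sup\varrho^{1/2}\|\bR\bD\|$, which is finite. Let $\widetilde\bR$ be the convolution of $\bR$ with a smooth radial probability density on the scale $h'$, supported in $|z|<h'$. This convolution preserves analytic functions. Hence
\[
\|(\bR-\widetilde\bR)\bD\|+q\,\|\bar\partial\widetilde\bR\,\bD\|\le CB\,\varepsilon\,\varrho^{-1/2}.
\]
The Cauchy--Pompeiu formula reads
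\[
\widetilde\bR(z)=[1,0]+\frac1\pi\int\frac{\bar\partial\widetilde\bR(z')}{z-z'}\,dA(z').
\]
Multiply it by $\varrho(z)^{1/2}\bD(z)$ and use \eqref{D-bounds}. Since $\max(1,\varrho/\varrho')\le1+C|z-z'|/q$, we get
\[
B\le C+C\varepsilon_*B+CB\sup_z\int\frac{\varepsilon(z')}q\Big(\frac1{|z-z'|}+\frac1q\Big)dA(z')\le C+C\varepsilon_*B.
\]
So $B\le C$. Then $\bR_1=\frac1\pi\int\bar\partial\widetilde\bR\,dA$ has norm at most $C\int\varepsilon/(q\varrho)\,dA\le C\varepsilon_*$.
\end{proof}

\subsection{Proof of Lemma \ref{lem-elliptic}}\label{sec-elliptic}
By \eqref{eta-inf}, at infinity
\[
e^{n\phi}=C_nz^ne^{-nV/2}\big(1+ng_1/z+\bigO(z^{-2})\big)
\]
for a constant $C_n\neq0$. Put $\bR:=C_n\mathbf Y\bPsi^{-1}$. By \eqref{def-Y}, $\bR$ tends to $[1,0]$ at infinity away from the lattice. It is analytic near the distant lattice points, so the maximum principle gives the same limit there. In particular $\bR$ is bounded. Along the imaginary axis,
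\eq\label{R1}
[\bR_1]_1=c_n-ng_1-[\bM_1]_{11}.
\endeq

We now estimate $\bD^{-1}\bPsi_1\bPsi_2^{-1}\bD-\Id$ within distance $2h'$ of each contour. On the boundaries of the four disks it is $\bigO(1/\kappa_*)$, by \eqref{airy}.

For the ratios in \eqref{table}, conjugation by $e^{n\phi\sigma_3}$ multiplies the modulus of the $(1,2)$ entry by $e^{n\Phi_\beta}$ and that of the $(2,1)$ entry by $e^{-n\Phi_\beta}$. We also have $|E|\asymp e^{-2\pi ny}$. In the first five rows, Lemma \ref{lem-signs}(a,b) therefore makes every off-diagonal entry $\bigO(e^{-c\kappa_*r^{1/2}})$. On the upper line $|E|\le Ce^{-\pi nh}$, and on the lower line $|E^{-1}|\le Ce^{-\pi nh}$. This controls the diagonal entries. It also controls the last row, since $|\Phi_e|\le C\delta^{1/2}h$ there. These last two contributions occur only where $r\le C/q$, so that $nh\ge c\kappa_*r$. By Lemma \ref{lem-outer}(c), the total error is $\bigO(r^{1/2}e^{-c\kappa_*r^{1/2}})$.

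It remains to consider $\Gamma_\alpha$ within $4h$ of $\beta$, and $\Gamma_\beta$ within $4h$ of $\alpha$. In the first case the ratio is $\mathbf G\bL(E)\mathbf G^{-1}$, where $\mathbf G$ is $\mathbf G_\beta$ or $\mathbf A_\beta$. In the second it is $\mathbf G\bL(-E^{-1})\mathbf G^{-1}$, where $\mathbf G$ is $\mathbf G_\alpha$ or $\mathbf A_\alpha$. Lemmas \ref{lem-signs} and \ref{lem-outer}(c) give
\[
\|\bD^{-1}\mathbf G\|^2\le Cq^{-1/2}e^{C\delta^{1/2}nh},
\]
where inside the disks we use \eqref{airy} and the maximum principle. By Lemma \ref{lem-signs}(c), the relevant factor $E^{\pm1}$ is $\bigO(e^{-\pi nh})$. For small $\delta$, the error again satisfies the bound of the previous paragraph.

Now take a disk of radius $h'$ about any point $z_0$. Each formula for $\bPsi$ that is used on this disk extends analytically to the whole disk. Any two of these formulas are linked by a chain of the ratios just estimated, and the chain has bounded length because the number of formulas is bounded. Let $\bR_{z_0}$ be the vector computed from one of them. Then Lemma \ref{lem-small} applies with $\varepsilon_*=C/\kappa_*$. By \eqref{R1}, \eqref{eta-inf} and Lemma \ref{lem-outer}(b),
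\[
inT\mu+Tc_n=2\pi inw+\pi i\,\frac{\Theta'(0)}{\Theta(0)}+\bigO(1/\kappa_*)=\partial_\tau\log\Theta(0)+\bigO(1/\kappa_*).\qed
\]

\subsection{Proof of Lemma \ref{lem-hermite}}\label{sec-hermite}
We use the degenerate curve together with a Hermite parametrix, as in \cite{BeL,BL1}. The new point is uniformity as $\lambda_c\to0$.

\smallskip\emph{The curve.} In \eqref{curve} take $\cC=\coth$, $\lambda=\lambda_c$ and $w=0$. Then
\[
\eta^2=\frac{T^2}4(z-i\mu)^2-T,\qquad\beta=\frac2{\sqrt T}+i\mu,\qquad\alpha=z_c,\qquad-\Im\alpha\asymp\lambda.
\]
The coordinate $t:=e^{2u}$ vanishes at $\alpha$, and
\eq\label{t-exp}
z-\alpha=\frac{4\pi\cosh\lambda}T\,t+\bigO(t^2),\qquad\eta_\alpha=-2\pi t\sinh\lambda+\bigO(t^2).
\endeq
The relations \eqref{eta-inf} and $2\phi(\alpha)=2\pi i\alpha-\pi i$ persist in the limit $q\to0$. We replace $q$ by $\lambda$ in the definitions of $r$, $\varrho$, $\sz_\beta$, $h$ and $h'$.

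\smallskip\emph{The outer model.} Put $A:=a\xi$. In \eqref{def-F} use
\[
\mathbf m(u):=e^{2ku}\bbm e^u\\e^{-u}-Ae^{3u}\ebm,\qquad\vartheta(v):=2\sinh v.
\]
Then \eqref{det} holds with $\Theta(v)=e^{2kv}(1+Ae^{2v})$. The jump on $[-\bar\beta,\beta]$ and the formula for $[\bM_1]_{11}$ follow as in Lemma \ref{lem-outer}. Explicitly,
\[
\bN=\bN_0\,t^{k\sigma_3},\qquad\bN_0=\frac{\pm i}{\sqrt{1-t^2}}\bbm t&i\\1-At^2&i(t-A/t)\ebm.
\]
Take $\bD:=\bN(-b)^{-1}\varrho^{\sigma_3/2}$, which satisfies \eqref{D-bounds}. On the contours below, outside the disks, we have $|t|\asymp\varrho$. There the matrix $\varrho^{-\sigma_3/2}\bN_0\varrho^{-\sigma_3/2}$ and its inverse are $\bigO(\sz_\beta^{-1/2})$. So a ratio $\mathbf J$ must now be conjugated by $(\varrho^{1/2}t^ke^{n\phi})^{\sigma_3}$.

\smallskip\emph{The contours.} Use \eqref{def-Psi} with $\cS:=\{\Im\alpha<y<\mu+h\}$, with $\chi_\alpha:=0$, and without the triangle $\Delta_\alpha$. Let $\chi_\beta$ be the indicator function of $\{|x|<\Re\beta,\ y>\mu-h\}$. We have $|\xi|\asymp(n\lambda)^K$ and $n\lambda\ge cS$. So $E$ on the upper line and $E^{-1}$ on the lower line are $\bigO(e^{-cn\lambda})$.

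On the contours attached to $\beta$, the proof of Lemma \ref{lem-signs} gives $|\Phi_\beta|\ge c\lambda^{3/2}$ with the correct signs, and Gaussian decay at infinity. This dominates all powers of $\varrho$. The Airy disks contribute $\bigO(1/(n\lambda^2))=\bigO(1/S)$. Two ratios are new.

On the near part of the upper line, written on the inner branch, the ratio is $\bU(-1)\bL(-E/(1-E))$. For $|x|\le\Re\beta$ and $|y-\mu|\le2h$, the formula for $\eta^2$ gives $|\eta|\le\sqrt T-cx^2+Ch^2$. Since $\pi-\sqrt T\asymp\lambda^2$, we get $\pi-\Im\eta\ge c(\lambda^2+x^2)$. As $\Phi_\alpha=2\pi\mu\ge0$ on $[-\bar\beta,\beta]$, it follows that $n\Phi_\alpha\ge cSr^2$ on this part of the line.

On the lower line the ratio is $\bU(1/(1-E))$. Here $\Re\eta\,\Im\eta=\frac{T^2}4x(y-\mu)$ and $0<\Im\eta\le C$. So $\Re\eta\le-c\lambda x$ for $x>0$, and $n\Phi_\alpha\le-cSr^2$ outside $\mathbb D_\alpha$.

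Both bounds persist within distance $2h'$. Since $c\le|\xi|\varrho^{2k+1}\le C(Sr^2)^K$, the two new terms are $\bigO((Sr^2)^{K+1}e^{-cSr^2})$ in the frame $\bD$.

\smallskip\emph{The disk $\mathbb D_\alpha$.} Define $\zeta$ by $\zeta^2=-2n\int_\alpha^z\eta_\alpha\,dz$. By \eqref{t-exp},
\[
\zeta=(nw_0/2)^{1/2}\,t\,(1+\bigO(t/\lambda)),\qquad E^{-1}e^{2n\phi}=-\xi e^{-\zeta^2}.
\]
Let $\mathbf H(\zeta)$ be the standard matrix formed from the monic Hermite polynomials of degrees $k$ and $k-1$ and their Cauchy transforms. It has the jump $\mathbf H_+=\mathbf H_-\bU(-\xi e^{-\zeta^2})$ on $\R$. With $h_k:=\sqrt\pi\,k!/2^k$,
\[
\mathbf H(\zeta)\,\zeta^{-k\sigma_3}=\bbm1+\bigO(\zeta^{-2})&\dfrac{\xi h_k}{2\pi i\zeta}\,(1+\bigO(\zeta^{-2}))\\[2ex]\bigO(1/(\xi\zeta))&1+\bigO(\zeta^{-2})\ebm.
\]
Put
\[
f:=\frac{\xi h_k}{2\pi i\,t}\Big(\frac t\zeta\Big)^{2k+1}.
\]
By the definition of $a$, the principal part of $f$ at $t=0$ is $-iA/t$. Hence $\bN_0\bU(-f)$ is analytic in $\mathbb D_\alpha$. There we set
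\[
\bPsi:=\bN(-b)^{-1}\bN_0\,\bU(-f)\,(t/\zeta)^{k\sigma_3}\,\mathbf H(\zeta)\,e^{n\phi\sigma_3}\quad\text{for }\Im\zeta>0,
\]
and we multiply this expression on the right by $\bU(E^{-1})$ for $\Im\zeta<0$. The result is analytic in the disk.

Near $\partial\mathbb D_\alpha$ we have $|\zeta|^2\asymp S$ and $|f|\asymp1/\lambda$. The expansion of $\mathbf H$ gives
\[
\lambda^{\sigma_3/2}\,\bU(-f)\,(t/\zeta)^{k\sigma_3}\,\mathbf H\,t^{-k\sigma_3}\lambda^{-\sigma_3/2}=\Id+\bigO(1/S).
\]
The difference between $\bU(E^{-1})$ and $\bU(-1/(1-E))$ is exponentially small there. So the mismatch on $\partial\mathbb D_\alpha$ is $\bigO(1/S)$ in the frame $\bD$.

Lemma \ref{lem-small} now applies, with $\lambda$ in place of $q$ and with $\varepsilon_*=C/S$. Then \eqref{R1} gives
\[
inT\mu+Tc_n=\pi i\,\frac{\Theta'(0)}{\Theta(0)}+\bigO(1/S)=2\pi i\Big(k+\frac A{1+A}\Big)+\bigO(1/S).
\]
The main term equals $\partial_\tau\log(\xi^k(1+a\xi))$, which completes the proof. \qed

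\end{document}
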